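\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\codomdim}{codom.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\indim}{in.dim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\bm{\varepsilon}}

\begin{document}

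\title[Reversing the syzygy filtration]{Reversing the syzygy filtration of Nakayama algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sen, Todorov and Zhu showed that a Nakayama algebra $\Theta$ is the syzygy filtered algebra of countably many cyclic Nakayama algebras, and that the one with the same defect as $\Theta$ is unique. We give a short proof, and make precise how simple blocks and the order of the blocks enter the statement. The Gustafson function of a Nakayama algebra is a monotone surjection followed by a monotone injection, and the syzygy filtered algebra is obtained by exchanging the two factors. Reversing this step amounts to choosing one binary word for each vertex of $\Theta$. As applications, we count the resulting algebras and recover the comparison of their dominant dimensions.
\end{abstract}

\maketitle
\tableofcontents
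\setcounter{section}{-1}

\section{Introduction}

Iyama's higher version of the Auslander correspondence \cite{Iya} translates cluster-tilting modules into algebras whose global dimension is finite and at most their dominant dimension. One would therefore like to have constructions which raise the dominant dimension in a controlled way.

For Nakayama algebras, such a construction is obtained by reversing Sen's syzygy filtration \cite{Sen19}. If $\Lambda$ is a cyclic Nakayama algebra, its \emph{syzygy filtered algebra} is
\begin{equation}\label{eq:eps}
\eps(\Lambda)=\End_\Lambda\Big(\bigoplus_S P(\tau S)\Big).
\end{equation}
Here $S$ runs over the isomorphism classes of socles of indecomposable projective modules, $\tau$ is the Auslander--Reiten translation, and $P(-)$ is the projective cover. The reversal is governed by the \emph{defect} \cite{MMZ,STZ}. For an algebra $A$, the defect $\defect A$ is the number of isomorphism classes of indecomposable injective modules which are not projective. For an indecomposable projective module $P$, the defect $\defect P$ is the number of its nonzero proper injective quotients.

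Let $\Theta$ be a cyclic Nakayama algebra or a product of linear ones. List its indecomposable projective modules $P_1,\dots,P_n$ along the quiver, one block after another. Their lengths form the Kupisch series of $\Theta$. The summands in \eqref{eq:eps} inherit a cyclic order from the quiver of $\Lambda$, so $\eps(\Lambda)$ also has a Kupisch series, defined up to rotation. We call the cyclic Nakayama algebra $\Lambda$ a \emph{reverse} of $\Theta$ if the two series agree up to rotation. For connected $\Theta$ this just means $\eps(\Lambda)\cong\Theta$. In general, $\eps(\Lambda)\cong\Theta$ holds if and only if $\Lambda$ is a reverse of $\Theta$ for one of the finitely many orders of its blocks.

Our aim is a short proof of the main theorem of Sen, Todorov and Zhu \cite[Theorem A]{STZ}, in the following form. Algebras are counted up to isomorphism.

\begin{maintheorem}\label{thm:A}
Let $\Theta$ be a cyclic or linear, possibly disconnected, Nakayama algebra with ordered indecomposable projectives $P_1,\dots,P_n$ and with $s$ simple blocks. Let $w_1,\dots,w_n$ be integers with $w_i\geq\defect P_i$.
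\begin{enumerate}
\item If $\sum w_i>\defect\Theta+s$, then $\Theta$ has a finite, nonzero number of reverses of defect $\sum w_i$. As the $w_i$ vary, these form a countably infinite family.
\item If $\sum w_i=\defect\Theta+s$, then $\Theta$ has exactly one reverse of defect $\sum w_i$.
\item No reverse of $\Theta$ has defect less than $\defect\Theta+s$.
\end{enumerate}
\end{maintheorem}

This wording differs from that of \cite{STZ} in three respects, and each is necessary. First, the term $s$ is absent there. Part (3) shows that existence fails without it. The term disappears if a simple block is given defect one, as in \cite{Sen20} and in the ``virtual defect'' of \cite[Section 4]{STZ}. Second, ``countably many'' in \cite{STZ} can mean infinitely many only if the defect is allowed to vary, by part (1). Third, uniqueness refers to the given cyclic order of the blocks. This was already pointed out in \cite{Sen20}; see Example \ref{ex:sharp}.

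Sen \cite{Sen20} constructed the reverse of least defect for higher Auslander algebras. The only proof of the general case that we know is the one in \cite{STZ}. It studies the category of modules filtered by the base-set and locates the projective modules outside this category. It then gives formulas for the Kupisch series of $\Lambda$, separately for least and for larger defect, and checks their admissibility case by case.

Our proof needs none of these steps. We encode $\Lambda$ by a monotone map $f\colon\Z\to\Z$ and write $f=\iota\pi$, with $\pi$ surjective and $\iota$ injective. Then $\eps(\Lambda)$ is encoded by $g=\pi\iota$. To go back, we let the numbers $w_i$ prescribe $\iota$ and solve $\pi\iota=g$ for $\pi$. This only asks us to fill in the missing values of $\pi$ by steps of size $0$ or $1$. The Kupisch inequalities hold automatically, since a composite of monotone maps is monotone. Existence and uniqueness are then read off from one binomial coefficient.

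The forward half of this argument is essentially known. The map $f$ goes back to Gustafson \cite{Gus}, and Ringel studies it as a monotone map of $\Z$ in \cite[Appendix A]{Rin}. That $\eps$ restricts this map to its image, in other words removes the leaves of the resolution quiver, can be found in \cite[Appendix B]{Rin}, \cite[Section 3]{SW} and \cite[Section 3]{She}. Hanson and Igusa \cite{HI} treat the removal of one leaf. Our contribution is the backward half, Proposition \ref{prop:words}, together with the count of reverses in Corollary \ref{cor:count}. We prove both halves, assuming only the textbook description of modules over a Nakayama algebra.

The same description yields the two companion results \cite[Theorems B and C]{STZ}. For the first of them, a short proof using resolution quivers was given earlier by Shen \cite[Section 4]{She}.

\begin{maintheorem}\label{thm:B}
Let $\Lambda$ be a cyclic Nakayama algebra and $\Theta\cong\eps(\Lambda)$. If $\defect\Lambda>\defect\Theta$, then $\domdim\Lambda\leq2$. If the defects are equal, then $\domdim\Lambda=\domdim\Theta+2$.
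\end{maintheorem}

Following \cite{CIM}, an algebra is \emph{dominant Auslander--Gorenstein} if it is Gorenstein and $\indim P\leq\domdim P$ for every indecomposable projective module $P$.

\begin{maintheorem}\label{thm:C}
Let $\Lambda$ be a cyclic Nakayama algebra with the same defect as $\Theta\cong\eps(\Lambda)$. If $\Theta$ is dominant Auslander--Gorenstein, then so is $\Lambda$.
\end{maintheorem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and computes defects. Section \ref{sec:eps} describes the $\eps$-construction as an exchange of factors. Section \ref{sec:reverse} reverses it and proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are deduced in Section \ref{sec:hom}.

\section{Preliminaries on Nakayama algebras}\label{sec:prelim}

As in \cite{STZ}, algebras are given by quivers with relations over a field $\K$, and modules are finitely generated right modules. Paths are composed from left to right, and maps from right to left.

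\subsection{Gustafson functions}
Extend a Kupisch series $(c_1,\dots,c_n)$ periodically to all $i\in\Z$, and put $g(i)=i+c_i$. The Kupisch inequalities $c_{i-1}\leq c_i+1$ say exactly that $g$ is nondecreasing.

\begin{definition}
A \emph{Gustafson function of rank $n$} is a nondecreasing map $g\colon\Z\to\Z$ with $g(i)>i$ and $g(i+n)=g(i)+n$ for all $i$. The rank is part of the data. The algebra $A(g)$ is the path algebra of the cycle with vertices $\Z/n\Z$ and arrows $i\to i+1$, modulo the path of length $c_i=g(i)-i$ starting at $i$, for each $i$.
\end{definition}

The algebra $A(g)$ is cyclic if all $c_i\geq2$. Each $c_i=1$ deletes the arrow $i\to i+1$, so in the remaining cases we obtain exactly the products of linear Nakayama algebras. This uniform convention is that of \cite{HI}. The quiver and the lengths of the projectives are invariants of an algebra. Hence $A(g)$ determines its Kupisch series up to rotation and reordering of blocks.

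Since $g$ is nondecreasing, the nonzero paths of $A(g)$ are the paths $p_{i,j}$ of length $j-i$ starting at $i$, for $i\leq j<g(i)$, with the identification $p_{i+n,j+n}=p_{i,j}$. They form a basis, and composable paths multiply by the rule
\begin{equation}\label{eq:mult}
p_{i,j}\,p_{j,k}=\begin{cases}p_{i,k}&\text{if }k<g(i),\\0&\text{otherwise.}\end{cases}
\end{equation}

We use two standard facts \cite[Section IV.2]{ARS}. First, the indecomposable $A(g)$-modules are the uniserial modules
\[
M(i,j)=P_i/\rad^{j-i}P_i,\qquad i<j\leq g(i),
\]
with composition factors $S_i,\dots,S_{j-1}$ from top to socle. The pair $(i,j)$ is unique up to adding a multiple of $(n,n)$. Second, $\tau S_i\cong S_{i+1}$ whenever $S_i$ is not projective.

\subsection{The defect}

\begin{lemma}\label{lem:defect}
Let $g$ be a Gustafson function of rank $n$, and put $a_i=g(i)-g(i-1)$.
\begin{enumerate}
\item $M(i,j)$ is injective if and only if $j>g(i-1)$. In particular, $P_i$ is injective if and only if $a_i>0$.
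\item $\defect P_i=\max(a_i-1,0)$.
\item $\defect A(g)=\sum_{i=1}^n\defect P_i=n-m$, where $m$ is the number of residue classes modulo $n$ in $\im g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The injective envelope of $M(i,j)$ is indecomposable, hence uniserial. So $M(i,j)$ fails to be injective exactly when it is the radical of a uniserial module. That module must be $M(i-1,j)$, which exists if and only if $j\leq g(i-1)$. This proves (1), and (2) follows by counting the $j$ with $g(i-1)<j<g(i)$. For (3), note that $a_1,\dots,a_n$ have sum $n$ and that exactly $m$ of them are nonzero.
\end{proof}

\section{The $\varepsilon$-construction}\label{sec:eps}

\subsection{Exchanging the factors}
Let $f$ be a Gustafson function of rank $N$. Its image is a union of residue classes modulo $N$, say of $n$ classes. Choose a strictly increasing map $\iota\colon\Z\to\Z$ with $\im\iota=\im f$, and define $\pi\colon\Z\to\Z$ by $f=\iota\pi$. Then $\pi$ is nondecreasing and surjective, and
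\[
\iota(i+n)=\iota(i)+N,\qquad \pi(x+N)=\pi(x)+n.
\]

\begin{proposition}\label{prop:swap}
If $\Lambda=A(\iota\pi)$ is cyclic, then $g=\pi\iota$ is a Gustafson function of rank $n$, and $\eps(\Lambda)\cong A(g)$ with the vertex $\iota(i)$ corresponding to $i$. Moreover, $\defect\Lambda=N-n$.
\end{proposition}

\begin{proof}
We have $\tau\soc P_x\cong\tau S_{f(x)-1}\cong S_{f(x)}$. Hence $\eps(\Lambda)\cong e\Lambda e$, where $e$ is the sum of the idempotents at $\iota(1),\dots,\iota(n)$. The map $g$ is nondecreasing and satisfies $g(i+n)=g(i)+n$. Since $f\iota=\iota g$,
\[
\iota(j)<f(\iota(i))\iff j<g(i).
\]
Taking $j=i$ gives $g(i)>i$. The same equivalence shows that $p_{i,j}\mapsto p_{\iota(i),\iota(j)}$ is a bijection between the path bases of $A(g)$ and $e\Lambda e$, and that it respects \eqref{eq:mult}. The formula for the defect is Lemma \ref{lem:defect}(3).
\end{proof}

\section{Reversing the $\varepsilon$-construction}\label{sec:reverse}

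Fix $\Theta=A(g)$ of rank $n$, with Kupisch series $(c_1,\dots,c_n)$, and put
\[
a_i=g(i)-g(i-1),\qquad
s_i=\begin{cases}1&\text{if }g(i-1)=i\text{ and }g(i)=i+1,\\0&\text{otherwise.}\end{cases}
\]
Thus $s_i=1$ means that no arrow of $\Theta$ starts or ends at $i$, so $s=s_1+\dots+s_n$ is the number of simple blocks. Note that $s_i=1$ implies $a_i=1$.

\subsection{Reverses and binary words}
Let $A(f)$ be a reverse of $\Theta$. Shifting the argument of $\iota$ rotates the Kupisch series of $A(\pi\iota)$, so we may choose $\iota$ such that $\pi\iota=g$. After rotating the labels of the vertices of $A(f)$, we also have $\iota(0)=0$. By Proposition \ref{prop:swap}, the reverses of $\Theta$ are therefore the algebras $A(f)$ with $f$ as follows.

\begin{definition}
A \emph{marked reverse} of $\Theta$ is the Gustafson function $f=\iota\pi$ of a cyclic Nakayama algebra, factored as in Section \ref{sec:eps}, such that $\iota(0)=0$ and $\pi\iota$ is the function $g$ of rank $n$. Its \emph{type} is the sequence $w=(w_1,\dots,w_n)$ of nonnegative integers given by
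\[
w_i+1=\iota(i)-\iota(i-1).
\]
\end{definition}

A marked reverse of type $w$ has rank $N=\iota(n)=n+\sum w_i$. Its defect is thus $\sum w_i$.

\begin{proposition}\label{prop:words}
Let $w\in\Z_{\geq0}^n$. The marked reverses of type $w$ are in bijection with the tuples $(u_1,\dots,u_n)$ of words in the letters $0$ and $1$ such that
\begin{enumerate}
\item[(i)] $u_i$ has length $w_i+1$ and contains exactly $a_i$ ones;
\item[(ii)] $u_i$ ends in $0$ if $s_i=1$.
\end{enumerate}
The word $u_i$ lists the increments $\pi(x)-\pi(x-1)$ for $\iota(i-1)<x\leq\iota(i)$.
\end{proposition}

\begin{proof}
The type determines $N$ and $\iota$, so only $\pi$ has to be chosen. A map $\pi$ with $\pi(x+N)=\pi(x)+n$ is nondecreasing and surjective if and only if all its increments are $0$ or $1$. It satisfies $\pi\iota=g$ if and only if $\pi(0)=g(0)$ and the increments listed in $u_i$ add up to $a_i$ for each $i$. Hence the maps $\pi$ with these properties correspond to the tuples satisfying (i).

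For any such $\pi$, the composite $f=\iota\pi$ is nondecreasing, satisfies $f(x+N)=f(x)+N$, and has the same image as $\iota$. So it is a marked reverse if and only if $f(x)\geq x+2$ for all $x$. Let $\iota(i-1)\leq x<\iota(i)$. Then $\pi(x)\geq g(i-1)\geq i$, and hence
\[
f(x)\geq\iota(i)\geq x+1.
\]
Thus $f(x)\geq x+2$ fails precisely when $x=\iota(i)-1$ and $\pi(x)=i$. In that case $g(i-1)=i$ and $i<g(i)=\pi(x+1)\leq i+1$, so $s_i=1$ and $u_i$ ends in $1$. Conversely, if $s_i=1$ and $u_i$ ends in $1$, then $\pi(\iota(i)-1)=g(i)-1=i$. Therefore $f$ is a marked reverse if and only if (ii) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sub:proofA}
By Proposition \ref{prop:words}, the number of marked reverses of type $w\in\Z_{\geq 0}^n$ is
\begin{equation}\label{eq:count}
\prod_{i=1}^n\binom{w_i+1-s_i}{a_i}.
\end{equation}
Recall that $\defect P_i=\max(a_i-1,0)$, and that $a_i=1$ if $s_i=1$. So the $i$th factor is nonzero if and only if $w_i\geq\defect P_i+s_i$, and it equals $1$ when equality holds.

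Thus the types which occur in defect $d$ are the integer sequences with $w_i\geq\defect P_i+s_i$ and $\sum w_i=d$. If $d<\defect\Theta+s$, there are none, which proves (3). If $d=\defect\Theta+s$, there is one, and it belongs to exactly one marked reverse, which proves (2). For every larger $d$ there is a finite, nonzero number of them, and each belongs to a finite, nonzero number of marked reverses. Since algebras of different defects are not isomorphic, (1) follows.\qed

\subsection{Examples and enumeration}

\begin{example}
Let $\Theta$ have Kupisch series $(2,1)$, so that $(a_1,a_2)=(2,0)$ and $\pi(0)=g(0)=1$. Its reverses of defect at most two are the following.
\[
\begin{array}{c|c|c|c|c}
w&u_1,\ u_2&\pi(1),\dots,\pi(N)&f(1),\dots,f(N)&\text{Kupisch series}\\\hline
(1,0)&11,\ 0&2,3,3&3,5,5&(2,3,2)\\
(1,1)&11,\ 00&2,3,3,3&4,6,6,6&(3,4,3,2)\\
(2,0)&110,\ 0&2,3,3,3&4,7,7,7&(3,5,4,3)\\
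(2,0)&101,\ 0&2,2,3,3&4,4,7,7&(3,2,4,3)\\
(2,0)&011,\ 0&1,2,3,3&3,4,7,7&(2,2,4,3)
\end{array}
\]
\end{example}

\begin{example}\label{ex:sharp}
For $\Theta=\K\times\K$ and $w=(1,0)$ we have $\sum w_i>\defect\Theta=0$. Yet there is no reverse of defect one, because $s=2$.

The Kupisch series $(2,1,3,2,1,4,3,2,1)$ and $(2,1,4,3,2,1,3,2,1)$ define isomorphic algebras of defect six without simple blocks, but they are not rotations of each other. Their reverses of defect six are therefore not isomorphic.
\end{example}

\begin{corollary}\label{cor:count}
Let $r$ be the order of the group of rotations fixing $(c_1,\dots,c_n)$, and let $k\geq0$. The number of isomorphism classes of reverses of $\Theta$ with defect $\defect\Theta+s+k$ is
\[
\frac1r\sum_{q\mid\gcd(r,k)}\varphi(q)\binom{(2n+k)/q-1}{k/q},
\]
where $\varphi$ is Euler's function. For $r=1$ this is $\binom{2n+k-1}{k}$.
\end{corollary}

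\begin{proof}
Write $w_i=\defect P_i+s_i+k_i$. The $i$th factor of \eqref{eq:count} equals $\binom{a_i+k_i}{k_i}$, the coefficient of $t^{k_i}$ in $(1-t)^{-a_i-1}$. As $\sum(a_i+1)=2n$, the marked reverses, weighted by $t^{\sum k_i}$, have generating function $(1-t)^{-2n}$.

Two marked reverses define isomorphic algebras exactly when one arises from the other by moving the origin to a vertex $\iota(m)$, where rotation by $m$ fixes $(c_1,\dots,c_n)$. This rotates $(u_1,\dots,u_n)$ by $m$. So we are counting orbits of a cyclic group of order $r$, which has $\varphi(q)$ elements of order $q$ for each $q\mid r$. Such an element fixes precisely the tuples which repeat their first $n/q$ words $q$ times. These have generating function $(1-t^q)^{-2n/q}$, and Burnside's lemma gives the formula.
\end{proof}

\section{Homological dimensions of reverses}\label{sec:hom}

The codominant dimension $\codomdim M$ is the least degree in which the minimal projective resolution of $M$ has a non-injective term. It is $\infty$ if there is no such term. The dominant dimension is defined dually. We use M\"uller's theorem that $\domdim A=\domdim A^{\mathrm{op}}$ for a finite-dimensional algebra $A$ \cite{Mue}. It shows that $\domdim A$ is the infimum of $\codomdim I$ over the indecomposable injective non-projective modules $I$.

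In Theorems \ref{thm:B} and \ref{thm:C} we may order the blocks of $\Theta$ so that $\Lambda$ is a reverse. So let $\Theta=A(g)$ and $\Lambda=A(f)$, where $f=\iota\pi$ is a marked reverse with type $w$ and words $u_i$. We write $Q_x$ for the indecomposable projective $\Lambda$-modules and keep $P_i$ for those of $\Theta$.

\subsection{Injective modules}
By Lemma \ref{lem:defect}(1), $Q_x$ is injective if and only if the letter $\pi(x)-\pi(x-1)$ at position $x$ is $1$. By the same lemma, the indecomposable injective non-projective $\Lambda$-modules are the modules $J_y=M_\Lambda(x,y)$ with $f(x-1)<y<f(x)$. There is one for each residue class $y\notin\im f$, and its projective cover $Q_x$ is injective. If $\iota(i-1)<y<\iota(i)$, then $f(x)=\iota(i)$.

Syzygies of indecomposable modules are given by $\Omega M_\Lambda(x,y)=M_\Lambda(y,f(x))$, where $M_\Lambda(y,y)=0$. Hence the minimal projective presentation of $J_y$ gives an exact sequence
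\begin{equation}\label{eq:pres}
0\to M_\Lambda(\iota(i),\iota\pi(y))\to Q_y\to Q_x\to J_y\to0.
\end{equation}

\begin{proposition}\label{prop:shift}
Suppose that $\defect\Lambda=\defect\Theta$. There is a bijection $J\mapsto I$ from the indecomposable injective non-projective modules over $\Lambda$ to those over $\Theta$ such that
\[
\pdim J=\pdim I+2,\qquad\codomdim J=\codomdim I+2.
\]
\end{proposition}

\begin{proof}
By Subsection \ref{sub:proofA}, we have $s=0$ and $w_i=\defect P_i$ for all $i$. So $u_i$ consists of $a_i$ ones if $a_i>0$, and it is the single letter $0$ otherwise. It follows that $Q_y$ is injective for all $y\notin\im f$, and that $Q_{\iota(i)}$ is injective if and only if $P_i$ is. It also follows that $\pi$ maps the integers strictly between $\iota(i-1)$ and $\iota(i)$ bijectively onto those strictly between $g(i-1)$ and $g(i)$. By Lemma \ref{lem:defect}(1), $J_y\mapsto I=M_\Theta(i,\pi(y))$ is therefore a bijection between the two sets of modules.

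Since $f\iota=\iota g$, the assignment $M_\Theta(j,k)\mapsto M_\Lambda(\iota(j),\iota(k))$ commutes with $\Omega$. So the minimal projective resolution of the left-hand term of \eqref{eq:pres} has $Q_{\iota(j)}$ exactly where that of $I$ has $P_j$. As $Q_x$ and $Q_y$ are injective, both formulas follow.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If the defects are equal, apply Proposition \ref{prop:shift} and take the infimum. Suppose that $\defect\Lambda>\defect\Theta$. Then $w_i>\defect P_i$ for some $i$, so $u_i$ has at least two letters and contains a $0$, say at position $z$. Thus $Q_z$ is not injective. If $z<\iota(i)$, then $\codomdim J_z=1$ by \eqref{eq:pres}. If $z=\iota(i)$, take $y=z-1>\iota(i-1)$. Then $f(y)=f(z)$, so the left-hand term of \eqref{eq:pres} is $Q_z$, and $\codomdim J_y\leq2$.
\end{proof}

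\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider two conditions on a Nakayama algebra:
\begin{enumerate}
\item[(a)] $\indim P$ is finite and at most $\domdim P$, for every indecomposable projective non-injective module $P$;
\item[(b)] $\pdim I$ is finite and at most $\codomdim I$, for every indecomposable injective non-projective module $I$.
\end{enumerate}
All nonzero terms in a minimal resolution of an indecomposable module are indecomposable. So (a) says that every such $P$ occurs in an exact sequence
\[
0\to P\to E_1\to\dots\to E_m\to I\to0
\]
with projective-injective middle terms, which is both the minimal injective resolution of $P$ and the minimal projective resolution of some such $I$. Dually, (b) says that every such $I$ occurs in one of these sequences. Either end of the sequence determines the other, and there are as many modules $P$ as modules $I$. Hence (a) and (b) are equivalent, and each is equivalent to being dominant Auslander--Gorenstein. By Proposition \ref{prop:shift}, condition (b) passes from $\Theta$ to $\Lambda$.
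\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal{\o}.
\newblock {\em Representation theory of Artin algebras}.
\newblock Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem{CIM}
A.~Chan, O.~Iyama and R.~Marczinzik.
\newblock Dominant Auslander--Gorenstein algebras and mixed cluster tilting.
\newblock arXiv:2210.06180.

\bibitem{Gus}
W.~H.~Gustafson.
\newblock Global dimension in serial rings.
\newblock {\em J. Algebra}, 97:14--16, 1985.

\bibitem{HI}
E.~J.~Hanson and K.~Igusa.
\newblock Resolution quiver and cyclic homology criteria for Nakayama algebras.
\newblock {\em J. Algebra}, 553:138--153, 2020.

\bibitem{Iya}
O.~Iyama.
\newblock Auslander correspondence.
\newblock {\em Adv. Math.}, 210:51--82, 2007.

\bibitem{MMZ}
D.~O.~Madsen, R.~Marczinzik and G.~Zaimi.
\newblock On the classification of higher Auslander algebras for Nakayama algebras.
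\newblock {\em J. Algebra}, 556:776--805, 2020.

\bibitem{Mue}
B.~J.~M\"uller.
\newblock The classification of algebras by dominant dimension.
\newblock {\em Canad. J. Math.}, 20:398--409, 1968.

\bibitem{Rin}
C.~M.~Ringel.
\newblock The finitistic dimension of a Nakayama algebra.
\newblock {\em J. Algebra}, 576:95--145, 2021.

\bibitem{Sen19}
E.~Sen.
\newblock Syzygy filtrations of cyclic Nakayama algebras.
\newblock arXiv:1903.04645.

\bibitem{Sen20}
E.~Sen.
\newblock Nakayama algebras which are higher Auslander algebras.
\newblock arXiv:2009.03383.

\bibitem{STZ}
E.~Sen, G.~Todorov and S.~Zhu.
\newblock Defect invariant Nakayama algebras.
\newblock arXiv:2406.00254.

\bibitem{She}
D.~Shen.
\newblock The resolution quiver of Nakayama algebras which are minimal Auslander--Gorenstein.
\newblock arXiv:2511.14180.

\bibitem{SW}
D.~Shen and Y.~Wu.
\newblock The magnitude for Nakayama algebras.
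\newblock arXiv:2303.06553.

\end{thebibliography}

\end{document}
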